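\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\dv}{div}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CP{{\mathbb C \mathbb P}}
\def\HH{{\mathcal H}}
\def\sW{{\mathsf W}}

\begin{document}

\title{Einstein Metrics, Conformal Curvature, and Continuous Eigenlines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
LeBrun showed that exactly 15 compact oriented $4$-manifolds carry Einstein metrics with $\det(W^+)>0$, and Catino and Dameno showed that it is enough for the top eigenvalue of $W^+$ to be everywhere simple. We prove that no spectral gap is needed. If $W^+\not\equiv 0$, it suffices for $W^+$ to have a continuous eigenline away from its zeros and from a set of vanishing $2$-dimensional Hausdorff measure. Any eigenline will do when the Einstein constant is non-negative; in general, it must not be the lowest one everywhere. Examples show that exceptional sets of arbitrarily small positive area cannot be allowed.
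\end{abstract}

\section{Introduction}

An {\em Einstein metric} is a Riemannian metric $h$ whose Ricci tensor equals $\lambda h$ for a constant $\lambda$. The Einstein metrics on a compact manifold $M$, taken up to diffeomorphism and scale, form a moduli space $\mathscr{E}(M)$. Our manifolds are connected and have no boundary. When $M$ is oriented and of dimension four, the Hodge star splits the $2$-forms as $\Lambda^+\oplus\Lambda^-$, and the $\Lambda^+$-block of the curvature operator is $W^++\frac{s}{12}I$. Here $s$ is the scalar curvature, and the trace-free endomorphism $W^+$ is the {\em self-dual Weyl curvature}. We denote its eigenvalues by
$$\alpha\geq\beta\geq\gamma .$$
Every Einstein metric satisfies $\delta W^+=0$, by the Bianchi identity.

Some components of $\mathscr{E}(M)$ can be recognized from the spectrum of $W^+$. Building on Derdzi\'nski's work \cite{derd}, Wu \cite{wu} and LeBrun \cite{lebdet} proved that a compact Einstein $4$-manifold with $\det(W^+)>0$ is conformally K\"ahler, up to a double cover, and has $\lambda>0$. LeBrun \cite{lebinv} then found all the manifolds that occur. They are the ten del Pezzo surfaces, together with
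\begin{equation}\label{list}
\mathscr{P}\qquad\mbox{and}\qquad \mathscr{Q}\# k\overline{\CP}_2,\quad k=0,1,2,3,
\end{equation}
where $\mathscr{P}$ and $\mathscr{Q}$ are the spin and non-spin oriented free isometric $\ZZ_2$-quotients of $S^2\times S^2$. On each of these, the metrics in question fill out one connected component of $\mathscr{E}(M)$.

The hypothesis $\det(W^+)>0$ says that $\beta<0$. It was relaxed to $4\beta\leq\alpha\neq0$ in \cite{lebdet}, and versions that allow $W^+$ to have zeros appear in \cite{wu,kim}. The strongest previous result is due to Catino and Dameno \cite{cd}. They only require that $\beta<\alpha$ at every point; for Einstein metrics with $W^+\not\equiv0$, they also allow zeros if $\beta\leq\rho_0\alpha$ for a constant $\rho_0<1$. All these results use a spectral gap to produce a smooth top eigenline. We will see that a merely continuous eigenline is enough, and that it need not be the top one.

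Let $Z$ be the zero set of $W^+$, and let $\HH^d$ denote Hausdorff measure. By an {\em eigenline field} of $W^+$, we mean a continuous real line sub-bundle $L\subset\Lambda^+$ with $W^+(L)\subset L$, defined over $M-(Z\cup S)$, where $S$ is a relatively closed subset of $M-Z$ with $\HH^2(S)=0$. We write $w_L$ for the corresponding eigenvalue. It may be a multiple eigenvalue, and its position in the ordered spectrum may vary from point to point.

\begin{main}\label{alpha}
Let $(M,h)$ be a compact oriented Einstein $4$-manifold with $W^+\not\equiv0$. Then the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $\det(W^+)>0$ everywhere;
\item the set $D=\{\alpha=\beta>0\}$ satisfies $\HH^2(D)=0$;
\item $W^+$ has an eigenline field with $w_L\neq\gamma$ at some point;
\item $\lambda\geq0$, and $W^+$ has an eigenline field.
\end{enumerate}
Consequently, the manifolds that carry such metrics are exactly the ten del Pezzo surfaces and the five manifolds \eqref{list}, and on each of them these metrics form one connected component of $\mathscr{E}(M)$.
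\end{main}

K\"ahler-Einstein surfaces with $\lambda<0$ show that the provisos in (iii) and (iv) are necessary. Theorem \ref{alpha} follows from a dichotomy that holds for all smooth metrics with $\delta W^+=0$.

\begin{main}\label{beta}
Let $(M,h)$ be a compact oriented Riemannian $4$-manifold with $\delta W^+=0$ and $W^+\not\equiv0$, and let $L$ be an eigenline field of $W^+$. Then either
\begin{enumerate}[{\rm (i)}]
\item $w_L\equiv\alpha$, $\det(W^+)>0$ on all of $M$, and $|W^+|^{2/3}h$ is a K\"ahler metric of positive scalar curvature on $M$ or on a double cover; or else
\item $w_L\equiv\gamma$, and the conformal class of $h$ has negative Yamabe constant.
\end{enumerate}
\end{main}

Wu \cite{wu} asked whether it would suffice, for simply connected Einstein manifolds with $\lambda>0$, to assume only that $Z=\varnothing$. Recent work shows that it would not. The toric Einstein metrics on $\#_m(S^2\times S^2)$, $m\geq2$, found in \cite{bl,ls,oz26} are not Hermitian, while a sign estimate of Broder and Lafuente \cite{bl} implies that their $W^+$ has no zeros. Our last result shows that Theorem \ref{alpha} already fails if ``measure zero'' is replaced by ``small measure,'' even when $Z=\varnothing$.

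\begin{main}\label{gamma}
For every $\epsilon>0$, the manifold $5\CP_2\#\overline{\CP}_2$ carries an Einstein metric with $\lambda=1$ such that $W^+$ is nowhere zero, $\det(W^+)>0$ outside a set of volume $<\epsilon$, and $D$ consists of four embedded tori of total area $<\epsilon$.
\end{main}

Our starting point is the divergence identity that underlies \cite{lebdet,cd}. The new work lies in carrying it through the places where eigenvalues collide. We prove that the discriminant of $W^+$ has the strong unique continuation property, and deduce a scale-invariant $L^1$ bound for the derivative of the eigenframe. We then show that eigenvalue crossings contribute with a favorable sign. Theorems \ref{alpha} and \ref{beta} are proved in \S\ref{mainline}, and Theorem \ref{gamma} in \S\ref{sharp}. In \S\ref{last}, we give some consequences and describe the case that remains open.

\section{Eigenlines and Divergences}\label{lines}

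Throughout this section, $(M,h)$ is compact and oriented, with $\delta W^+=0$ and $W^+\not\equiv0$. We identify vectors with $1$-forms, and set $\Delta=\dv d$. We will need Derdzi\'nski's formula \cite{derd,bes}
\begin{equation}\label{weitz}
\nabla^*\nabla W^++\frac{s}{2}W^+-6W^+\circ W^++2|W^+|^2I=0,
\end{equation}
and the following two general results.
\begin{itemize}
\item (Aronszajn \cite{aron}) A smooth vector-valued function on a connected domain that satisfies $|\Delta\psi|\leq C(|\psi|+|d\psi|)$, and that vanishes to infinite order at a point, is identically zero.
\item (B\"ar \cite{baer}) On a connected $n$-manifold, the zero set of a non-trivial solution of a Dirac equation has locally finite $\HH^{n-2}$-measure.
\end{itemize}
The first implies that $W^+$ has only finite-order zeros. The second applies to any divergence-free section of $\odot_0^2\Lambda^+$, since such a section is a $\Lambda^+$-valued $2$-form killed by $d^\nabla+\delta^\nabla$. In particular, $\HH^2(Z)<\infty$.

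\subsection{The Structure Equations}

Let $\omega_i=h(J_i\cdot,\cdot)$, $i=1,2,3$, be a smooth local frame for $\Lambda^+$, where the $J_i$ are almost-complex structures with $J_1J_2=J_3$. Thus $|\omega_i|^2=2$. Letting $(i,j,k)$ denote a cyclic permutation of $(1,2,3)$, we define $1$-forms $a_i$ and $\theta_i$ by
$$\nabla\omega_i=a_k\otimes\omega_j-a_j\otimes\omega_k,\qquad a_i=J_i\theta_i .$$
For a skew endomorphism $B$, set $\dv B=\sum_m(\nabla_{e_m}B)e_m$, where $\{e_m\}$ is an orthonormal basis. Then
\begin{equation}\label{lee}
\dv J_i=J_ja_k-J_ka_j=J_i(\theta_j+\theta_k).
\end{equation}
So $\theta_j+\theta_k$ depends only on the line $\RR\omega_i$, and the $\theta_i$ depend only on the three lines. The next lemma is a form of Derdzi\'nski's equations \cite{derd}.

\begin{lem}\label{structure}
On any oriented Riemannian $4$-manifold, a tensor $\sW=\frac12\sum w_i\,\omega_i\otimes\omega_i$ has divergence
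\begin{equation}\label{first}
\delta\sW=-\frac12\sum_iJ_i\big[dw_i+(w_i-w_j)\theta_k+(w_i-w_k)\theta_j\big]\otimes\omega_i .
\end{equation}
Moreover,
\begin{equation}\label{second}
\dv\theta_i=\langle\theta_i,\theta_j+\theta_k\rangle-\langle\theta_j,\theta_k\rangle-W^+(\omega_i,\omega_i)-\frac{s}{6}.
\end{equation}
\end{lem}
\begin{proof}
The coefficient of $\omega_i$ in $-2\delta\sW$ is
$$J_idw_i+w_i\dv J_i-w_jJ_ja_k+w_kJ_ka_j,$$
and this gives \eqref{first}. The curvature forms $F_i=da_i+a_j\wedge a_k$ of $\Lambda^+$ satisfy $\langle F_i,\omega_i\rangle=-W^+(\omega_i,\omega_i)-s/6$. Since
$$\dv\theta_i=\langle a_i,\dv J_i\rangle+\langle da_i,\omega_i\rangle
\quad\mbox{and}\quad
\langle a_j\wedge a_k,\omega_i\rangle=\langle\theta_j,\theta_k\rangle,$$
equation \eqref{second} follows from \eqref{lee}.
\end{proof}

Let $M_0$ be the open set where $W^+$ has three distinct eigenvalues. There we take the $\omega_i$ to be eigenforms, with eigenvalues $w_1,w_2,w_3$ listed in any order. The brackets in \eqref{first} then vanish, and
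$$\Theta=|\theta_1|+|\theta_2|+|\theta_3|$$
is a globally defined function on $M_0$. Where $w_1\neq0$, set
$$u=|w_1|^{1/3},\qquad X=u^2(\theta_2+\theta_3),\qquad Y=X+d(u^2).$$
These depend only on which eigenvalue is listed first, and we will use a subscript to record that choice. We also write
$$p=w_1-w_2,\qquad q=w_1-w_3,\qquad \mu=w_2-w_3,\qquad \nu=\theta_3-\theta_2 .$$

\begin{lem}\label{identities}
At points of $M_0$ where $w_1\neq0$,
\begin{align}
Y&=\frac{u^2}{3w_1}\,\mu\nu,\label{why}\\
\dv Y&=\frac{2u^2}{3w_1}\Big(\mu^2+\frac{pq}{3w_1}|\nu|^2\Big),\label{divy}\\
\dv X&=-\frac{2pq}{9w_1^2}u^2|\nu|^2-2|du|^2+\Big(2w_1-\frac s3\Big)u^2.\label{divx}
\end{align}
\end{lem}
\begin{proof}
By \eqref{first},
\begin{equation}\label{grads}
dw_1=-p\theta_3-q\theta_2,\qquad dw_2=p\theta_3-\mu\theta_1,\qquad dw_3=q\theta_2+\mu\theta_1 .
\end{equation}
Since $p+q=3w_1$, the first of these says that
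\begin{equation}\label{shift}
\theta_2+d\log u=-\frac{p\nu}{3w_1},\qquad \theta_3+d\log u=\frac{q\nu}{3w_1}.
\end{equation}
Adding these gives \eqref{why}. Next, \eqref{second} gives
\begin{equation}\label{sumdiff}
\dv(\theta_2+\theta_3)=2\langle\theta_2,\theta_3\rangle+2w_1-\frac s3,\qquad \dv\nu=2\langle\theta_1,\nu\rangle+2\mu .
\end{equation}
The first equation and \eqref{shift} yield \eqref{divx}. The second, together with \eqref{grads}, yields $\dv(\mu\nu)=2\mu^2+\langle p\theta_3-q\theta_2,\nu\rangle$. Now $u^2/w_1=\pm u^{-1}$, and \eqref{shift} shows that
$$p\theta_3-q\theta_2-\mu\,d\log u=\frac{2pq}{3w_1}\nu .$$
This proves \eqref{divy}.
\end{proof}

For $w_1=\alpha$, identity \eqref{divy} amounts to the computation of Catino and Dameno \cite{cd}, written in terms of $h$ rather than LeBrun's rescaled metric $\alpha^{2/3}h$. Since $pq\geq0$ when $w_1$ is either $\alpha$ or $\gamma$, we have, on $M_0$,
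\begin{align}
\dv Y_\alpha&\geq F:=\tfrac23\alpha^{-1/3}(\beta-\gamma)^2,\label{top}\\
-\dv X_\gamma&\geq G:=2\big|d|\gamma|^{1/3}\big|^2+\tfrac13 s|\gamma|^{2/3}+2|\gamma|^{5/3}.\label{bottom}
\end{align}
Both $Y_\alpha$ and $X_\gamma$ are bounded by a constant times $|W^+|^{2/3}\Theta$.

\subsection{The Discriminant}

We must now control $\Theta$ near $M-M_0$, which is the zero set of the smooth function $\mathfrak{d}=(\alpha-\beta)^2(\alpha-\gamma)^2(\beta-\gamma)^2$.

\begin{prop}\label{disc}
Either $\mathfrak{d}\equiv0$ and $Z=\varnothing$, or else $\mathfrak{d}$ vanishes to infinite order at no point of $M$.
\end{prop}
\begin{proof}
Let $E$ be the closed set where $\mathfrak{d}$ vanishes to infinite order. It suffices to show that $E$ is disjoint from $Z$, and is open.

Suppose that $x_0\in E\cap Z$. Let $\sW\not\equiv0$ be the leading Taylor term of $W^+$ at $x_0$, in normal coordinates and a radially parallel frame. Then $\sW$ is a divergence-free polynomial field on Euclidean $\RR^4$, with $\sW(0)=0$, and its discriminant is identically zero. Where $\sW\neq0$, we can thus diagonalize it smoothly, with eigenvalues $(w,-w/2,-w/2)$. Setting $u=|w|^{1/3}$, we get $\theta_2=\theta_3=-d\log u$ from \eqref{first}. Since the metric is flat, \eqref{second} gives $\dv(\theta_2+\theta_3)=2\langle\theta_2,\theta_3\rangle$, which now reads $\Delta u=0$. But $u$ is a constant multiple of $|\sW|^{1/3}$, and its zero set has locally finite $\HH^2$-measure. Such a set has zero capacity in $\RR^4$, and so is removable for continuous harmonic functions. Thus $u\geq0$ is harmonic on $\RR^4$, and $u(0)=0$. This forces $\sW\equiv0$, a contradiction.

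Now let $x_0\in E$. Since $W^+(x_0)\neq0$, there is a smooth simple eigenvalue $w\neq0$ near $x_0$. Complete its eigenform $\omega_1$ to any smooth frame, and write
$$W^+=\sW_0+\Psi,\qquad \sW_0=\mathrm{diag}(w,-w/2,-w/2),$$
where $\Psi$ is a trace-free symmetric endomorphism of $\omega_1^\perp$. Let $\psi$ be the $\RR^2$-valued function formed by the components of $\Psi$. Then $\mathfrak{d}$ is $|\psi|^2$ times a positive smooth function. We have $\delta\sW_0=-\delta\Psi$, and for $\sW_0$ the brackets in \eqref{first} with $i=2,3$ differ by $\pm\frac32w\nu$. Hence
$$|\nu|\leq C(|\psi|+|d\psi|).$$
Next, project \eqref{weitz} to $\odot^2_0(\omega_1^\perp)$. The algebraic terms contribute $O(|\psi|)$, and $\nabla^*\nabla\Psi$ contributes $-\Delta\psi+O(|\psi|+|d\psi|)$. The contribution of $\nabla^*\nabla\sW_0$ is a constant multiple of $w$ times the trace-free part of $\sum_m\nabla_{e_m}\omega_1\otimes\nabla_{e_m}\omega_1$. The entries of the latter are constant multiples of
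$$|a_3|^2-|a_2|^2=\langle\theta_2+\theta_3,\nu\rangle\qquad\mbox{and}\qquad\langle a_2,a_3\rangle=\langle J_2\theta_2,J_3\nu\rangle .$$
Thus $|\Delta\psi|\leq C(|\psi|+|d\psi|)$. By Aronszajn's theorem, $\psi\equiv0$ near $x_0$, so $E$ is open.
\end{proof}

\begin{prop}\label{morrey}
Suppose that $\mathfrak{d}\not\equiv0$. Then each point of $M$ has a coordinate neighborhood in which every line parallel to an axis meets $M-M_0$ in a finite set. In particular, $M-M_0$ has measure zero. Moreover, there is a constant $C$ such that every ball $B_r\subset M$ of small radius $r$ satisfies
\begin{equation}\label{growth}
\int_{B_r}\Theta\,d\mu_h\leq Cr^3 .
\end{equation}
\end{prop}
\begin{proof}
Consider the cubic form on $\Lambda^+$ given by
$$T(\xi)=\det\big(\xi,W^+\xi,(W^+)^2\xi\big).$$
This is a smooth section of $\odot^3(\Lambda^+)^*$. In an orthonormal eigenbasis, it equals $\pm\sqrt{\mathfrak{d}}\,\xi_1\xi_2\xi_3$. Hence $T$ has only finite-order zeros, by Proposition \ref{disc}, and on $M_0$ the unit section $T/|T|$ is locally a constant multiple of the symmetric product $\omega_1\omega_2\omega_3$. Now
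$$\nabla(\omega_1\omega_2\omega_3)=\sum_i a_i\otimes\omega_i(\omega_k^2-\omega_j^2),$$
and the three cubics on the right are linearly independent. Therefore $\Theta\leq C|\nabla(T/|T|)|$.

Fix $x_0\in M$. Using an orthonormal trivialization, view $T$ as a map to $\RR^{N}$ near $x_0$; this changes $\nabla(T/|T|)$ by a bounded term. Choose coordinates centered at $x_0$ so that $T$ has finite order at $x_0$ along each of the four axes. Let $t$ be one coordinate, and let $y$ denote the other three. Some component, say $T_1$, has finite order $n$ along the $t$-axis. By the Malgrange preparation and division theorems \cite[\S7.5]{horm}, near $x_0$ we have
$$T_1=b_1P_1,\qquad T_l=b_lP_1+P_l\quad(l\geq2),$$
where the $b_l$ are smooth, $b_1\neq0$, the $P_l$ are polynomials in $t$ of degree $\leq n$ whose coefficients are smooth in $y$, and $P_1$ is monic. This proves the first claim. It also shows that $T=AP$ for a smooth invertible matrix $A$, so that
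$$\Big|\partial_t\frac{T}{|T|}\Big|\leq C+C\Big|\partial_t\frac{P}{|P|}\Big|\leq C+C\sum_{l<m}\frac{|P_l\,\partial_tP_m-P_m\,\partial_tP_l|}{P_l^2+P_m^2},$$
where terms with $P_l=P_m=0$ are omitted. For fixed $y$, each summand is either zero or $|\partial_t\arctan(P_m/P_l)|$. Its $t$-integral is at most $n\pi$, because a non-constant ratio $P_m/P_l$ takes each value at most $n$ times. Integrating in $y$, and summing over the four directions, we obtain \eqref{growth} for balls near $x_0$. The compactness of $M$ gives a uniform constant.
\end{proof}

\subsection{Crossing the Degenerate Locus}

In this subsection, we assume that $\mathfrak{d}\not\equiv0$, and fix an eigenline field $L$ with domain $U=M-(Z\cup S)$. Call a function or tensor {\em tame} if it is continuous and locally of Sobolev class $W^{1,1}$. Tameness is preserved by products and by composition with smooth maps. Call a vector field {\em regular} if it is smooth on $M_0$, and if both it and its distributional divergence are locally integrable. The distributional divergence of a regular field is just its classical divergence on $M_0$, since $M_0$ is open and of full measure.

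\begin{lem}\label{tame}
Suppose that $W^+$ has a double eigenvalue at $x_0\in U$, and that $w_L(x_0)$ is this eigenvalue. Near $x_0$, let $\omega_3$ be the smooth eigenform of the simple eigenvalue, and complete it to a continuous eigenframe with $\omega_1\in L$. Then $w_1$ and $w_2$ are $C^1$, and the vector fields $X_{w_i}$ and $Y_{w_i}$, $i=1,2$, are regular near $x_0$.
\end{lem}
\begin{proof}
Near $x_0$, we have $L\perp\omega_3$, so such an eigenframe exists. It is smooth on $M_0$. It is obtained from a smooth frame $(\tilde\omega_1,\tilde\omega_2,\omega_3)$ by rotation through a continuous angle $\phi$, and $a_3=\tilde a_3+d\phi$ on $M_0$. By Proposition \ref{morrey}, $d\phi$ is integrable, and $\phi$ is smooth off a finite subset of each coordinate line. Hence $\phi$ is absolutely continuous on almost every such line, and so is tame.

It follows that the $\omega_i$ and $w_i$ are tame. So are $dw_i=\frac12(\nabla W^+)(\omega_i,\omega_i)$, and in particular the $w_i$ are $C^1$. Because $a_1$ and $a_2$ are components of the smooth tensor $\nabla\omega_3$, the forms $\theta_1$ and $\theta_2$ are tame, too. Since $w_1,w_2\neq0$ near $x_0$, each of our four vector fields is thus a tame field plus $B\,d\phi$, where $B=-|w_i|^{2/3}J_3$ is skew and $C^1$. Finally,
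$$\dv(B\,d\phi)=-\langle d\phi,\dv B\rangle$$
when $\phi$ is smooth, and hence, by approximation, when $\phi\in W^{1,1}$. The right-hand side is integrable.
\end{proof}

By \eqref{why}, the field $Y_\alpha$ contains the factor $\beta-\gamma$. This will allow us to restrict it to the open set
$$\Omega=\{x\in U~|~\beta>\gamma\mbox{ and }w_L>\gamma\}.$$
(A localization in a similar spirit, based on Wu's maximum principle, is used in \cite{bl}.)

\begin{lem}\label{weak}
In the sense of distributions on $U$, we have $\dv(1_\Omega Y_\alpha)\geq1_\Omega F$. If $w_L\equiv\gamma$, we also have $-\dv X_\gamma\geq G$.
\end{lem}
\begin{proof}
Fix a smooth non-decreasing function $H$ with $H=0$ on $(-\infty,-1]$ and $H=1$ on $[1,\infty)$.

We first show that $\dv Y_\alpha\geq F$ on $\Omega$. At points of $\Omega\cap M_0$, this is \eqref{top}. At any other point of $\Omega$, we have $w_L=\alpha=\beta>0$, and Lemma \ref{tame} applies. Write $Y_i=Y_{w_i}$. Then $Y_\alpha=Y_1$ where $p=w_1-w_2>0$, and $Y_\alpha=Y_2$ where $p<0$. By \eqref{why} and \eqref{grads},
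\begin{align*}
Y_1-Y_2&=w_1^{2/3}(\theta_1-\theta_2)+O(|p|\Theta),\\
dp&=3w_1(\theta_1-\theta_2)+O(|p|\Theta).
\end{align*}
Thus $Y_1-Y_2=\frac13w_1^{-1/3}dp+O(|p|\Theta)$. As $w_1>0$ and $dp$ is bounded, we obtain the key inequality
$$\langle dp,Y_1-Y_2\rangle\geq-C|p|\Theta .$$
Set $H_\epsilon=H(p/\epsilon)$, which is a $C^1$ function. Since $Y_1$ and $Y_2$ are regular,
$$\dv\big(H_\epsilon Y_1+(1-H_\epsilon)Y_2\big)\geq H_\epsilon\dv Y_1+(1-H_\epsilon)\dv Y_2-C\Theta\,1_{\{|p|\leq\epsilon\}}.$$
Now let $\epsilon\to0$. The set $\{p=0\}$ has measure zero, so dominated convergence and \eqref{top} give $\dv Y_\alpha\geq F$.

Next, put $m=(\alpha-\gamma)(\beta-\gamma)=3\gamma^2-\frac12|W^+|^2$. This function is Lipschitz, and it is smooth where it is positive. On $U\cap\{m>0\}$, the line $L$ is either equal or orthogonal to the lowest eigenline, so $\Omega$ is both open and closed in this set. Hence $\eta_\epsilon=1_\Omega H(m/\epsilon-2)$ is a smooth function on $U$, supported in $\Omega$. By \eqref{why}, $|Y_\alpha|\leq Cm\Theta$ on compact subsets of $U$. On such subsets, we therefore have
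$$\dv(\eta_\epsilon Y_\alpha)\geq\eta_\epsilon F-C\Theta\,1_{\{0<m\leq3\epsilon\}},$$
and the first claim follows on letting $\epsilon\to0$.

Finally, suppose that $w_L\equiv\gamma$. Where $\gamma$ is simple, $X_\gamma$ is smooth, by \eqref{lee}. Near the other points of $U$, it is regular, by Lemma \ref{tame}. The second claim thus follows from \eqref{bottom}.
\end{proof}

\begin{lem}\label{cutoff}
Let $V$ be a measurable vector field with $|V|\leq C|W^+|^{2/3}\Theta$. Suppose that $\dv V\geq f$ as distributions on $U$, where $f\in L^1_{loc}(U)$ is bounded below. Then $\int_Uf\,d\mu_h\leq0$.
\end{lem}
\begin{proof}
We have $\HH^2(S)=0$ and $\HH^{8/3}(Z)=0$. Given $\epsilon>0$, we can thus cover the compact set $S\cup Z$ by finitely many balls, with radii $r_l$ for those centered on $S$ and $\rho_l$ for those centered on $Z$, such that
$$\sum r_l^2+\sum\rho_l^{8/3}<\epsilon .$$
For each ball, choose a smooth cut-off that is $0$ on the ball and $1$ outside its double, with gradient at most $C$ divided by the radius. Let $\chi_\epsilon$ be the product of these functions. On the doubled balls centered on $Z$, we have $|W^+|\leq C\rho_l$. So \eqref{growth} gives
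$$\int\chi_\epsilon f\,d\mu_h\leq\int|d\chi_\epsilon||V|\,d\mu_h\leq C\sum r_l^2+C\sum\rho_l^{8/3}\leq C\epsilon .$$
Since $\chi_\epsilon\to1$ pointwise on $U$, Fatou's lemma completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{alpha} and \ref{beta}}\label{mainline}

\noindent{\sf Proof of Theorem \ref{beta}.}
First suppose that $\mathfrak{d}\not\equiv0$. Lemmas \ref{weak} and \ref{cutoff} give $\int_\Omega F\,d\mu_h\leq0$. But $\Omega$ is open, and $F>0$ on $\Omega$, so $\Omega$ is empty. Hence $w_L=\gamma$ on the dense subset $U\cap M_0$ of $U$, and so on all of $U$. We can now apply the same lemmas to $-X_\gamma$. With $u=|\gamma|^{1/3}$, this gives
$$\int_M\big(6|du|^2+su^2\big)\,d\mu_h\leq-6\int_M|\gamma|^{5/3}\,d\mu_h<0 .$$
For small $\epsilon>0$, the left-hand side is still negative when $u$ is replaced by the Lipschitz function $\max(u-\epsilon,0)$. The Yamabe constant is therefore negative, and we are in case (ii).

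Now suppose that $\mathfrak{d}\equiv0$. By Proposition \ref{disc}, $Z=\varnothing$, so $W^+$ has a simple eigenvalue $w$ of constant sign. After passing to a double cover if necessary, its eigenline is trivial. Derdzi\'nski's theorem \cite{derd}, \cite[16.67]{bes} then says that $g=|w|^{2/3}h$ is K\"ahler, with K\"ahler form $\omega$ in this eigenline, and with scalar curvature $s_g=6|w|^{-2/3}w$. Since $M-S$ is connected, either $L=\RR\omega$ throughout $M-S$, or $L\perp\omega$ throughout $M-S$.

In the latter case, $L$ is a real line in $\omega^\perp$, which is the underlying real bundle of the canonical bundle $K$. Thus $K^2$ is trivial over $M-S$. However, any smooth map from a closed surface $\Sigma$ to $M$ can be perturbed so as to miss $S$. Indeed, it extends to a submersion $\Sigma\times B^N\to M$, where $B^N$ is a ball of parameters. The preimage of $S$ is locally a product of a piece of $S$ with an open set of $\RR^{N-2}$, so it is $\HH^N$-null, and projects to a null set in $B^N$. It follows that $c_1=0$ in real cohomology. This contradicts the fact that $4\pi c_1\cdot[\omega]=\int s_g\,d\mu_g\neq0$.

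Thus $w_L\equiv w$. If $w>0$, we are in case (i), since $|W^+|$ is a constant multiple of $w$. If $w<0$, then $w=\gamma$ and $s_g<0$, and we are in case (ii).
\hfill$\Box$

\medskip

\noindent{\sf Proof of Theorem \ref{alpha}.}
Clearly (i) implies (ii). If (ii) holds, the top eigenspace is an eigenline field with $S=D$ and $w_L=\alpha>\gamma$, which gives (iii). Since (i) forces $\lambda>0$ \cite{lebdet}, it also implies (iv). Conversely, each of (iii) and (iv) rules out case (ii) of Theorem \ref{beta}, and so implies (i). The last assertion is now LeBrun's classification \cite[Theorems A and B]{lebinv}, as recalled in the introduction.
\hfill$\Box$

\section{Small Exceptional Sets}\label{sharp}

The metrics of Theorem \ref{gamma} will be K\"ahler-Einstein metrics close to an orbifold, but with the orientation {\em reversed}. For the behavior of $W^+$ in such degenerations with the complex orientation, see LeBrun and Ozuch \cite{lo}.

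\subsection{The Euclidean Model}

On Euclidean $\RR^4-\{0\}$, a section $\sW$ of $\odot_0^2\Lambda^+$ is a function with values in the trace-free symmetric $3\times3$ matrices. Reflection in $x^\perp$ carries a fixed oriented frame of $\Lambda^-$ to a frame of $\Lambda^+$. With suitable choices of the constant frames, the matrix $O(x)$ of this frame defines the standard diffeomorphism $S^3/\pm1\to\mathbf{SO}(3)$. Up to a conformal weight, the operator $\delta$ is conformally invariant, and so the inversion
$$\sW\longmapsto|x|^{-6}\,O^{-1}\,\sW(x/|x|^2)\,O$$
intertwines it with the corresponding operator on $\odot_0^2\Lambda^-$. Let $A(r)$ and $B(r)$ be the averages of $\sW$ and of $r^6O^{-1}\sW O$, respectively, over the sphere $|x|=r$.

\begin{lem}\label{flat}
For any smooth $\sW$,
\begin{equation}\label{means}
|A'(r)|+r^{-6}|B'(r)|\leq C\max_{|x|=r}|\delta\sW| .
\end{equation}
If $\delta\sW=0$ and $|\sW|\leq C(1+|x|^{-6})$ on $\RR^4-\{0\}$, then $A$ and $B$ are constant, and $\sW=A+|x|^{-6}OBO^{-1}$.
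\end{lem}
\begin{proof}
View $\sW$ as a triple of self-dual $2$-forms, so that $|(d+\delta)\sW|\leq C|\delta\sW|$. Clifford multiplication by $x/r$ turns the Dirac operator $d+\delta$ into $-\partial_r$ plus $r^{-1}$ times a constant-coefficient combination of the rotation fields $x_l\partial_m-x_m\partial_l$. These last terms average to zero. This proves the estimate for $A$, and inversion gives the one for $B$.

In the second assertion, the entries of $\sW$ are harmonic. So $\sW$ is a finite sum of homogeneous divergence-free terms, with degrees $k\in[-6,0]$. Each term $\sW_k$ satisfies the refined Kato inequality $|\nabla\sW_k|^2\geq\frac53|d|\sW_k||^2$ of \cite{gl}, so $|\sW_k|^{1/3}$ is subharmonic where it is positive. But a function that is homogeneous of degree $k/3\in(-2,0)$ has negative Laplacian at a positive maximum on $S^3$. Thus only $k=0$ and $k=-6$ occur. The first term is constant, and by inversion the second is $|x|^{-6}OBO^{-1}$ for a constant $B$. Finally, the conjugates of a trace-free symmetric matrix average to zero over $\mathbf{SO}(3)$, which identifies the two constants with the averages.
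\end{proof}

\subsection{Proof of Theorem \ref{gamma}}

Let $\mathcal{C}$ be the set of symmetric matrices with eigenvalues $(\frac23,-\frac13,-\frac13)$. Let $X_0$ be the quotient of the product of two unit $2$-spheres by a simultaneous half-turn of both factors. This is a K\"ahler-Einstein orbifold with $\lambda=1$, and it has four singular points modeled on $\RR^4/\pm1$. For either orientation, its $W^+$ lies in $\mathcal{C}$ at every point. As a variety, $X_0$ is the quartic del Pezzo surface $\{x_0x_1=x_2x_3=x_4^2\}$. By \cite{mm,oss}, it is a Gromov-Hausdorff limit of smooth K\"ahler-Einstein quartic del Pezzo surfaces $(X_j,h_j)$ with $\lambda=1$. We reverse their orientations, so that $X_j\approx5\CP_2\#\overline{\CP}_2$. We pass to subsequences freely in what follows.

At each singular point, the first bubble \cite{bando} is a non-flat Ricci-flat K\"ahler orbifold asymptotic to $\RR^4/\pm1$. By the equality case of the Bishop-Gromov inequality, it has no singular points and is simply connected. It is therefore hyper-K\"ahler, and so is the Eguchi-Hanson space \cite{kron}. With our orientation and a suitable scaling, its $W^+$ lies in $\varrho^{-6}\mathcal{C}$ at every point, where $\varrho>0$ is asymptotic to the Euclidean radius.

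Ozuch's description of non-collapsed degenerations \cite{oz}, which builds on \cite{bando}, now gives the following. Each singular point has a scale $t=t_j\to0$. The metrics $h_j$ converge smoothly to $X_0$ away from the singular points, and near each of these $t^{-2}h_j$ converges smoothly to the Eguchi-Hanson space. The two regions are joined by a neck
$$\{t/\varepsilon_0\leq r\leq\varepsilon_0\}\subset\RR^4/\pm1,\qquad r=|x|,$$
whose coordinates converge at the two ends to an orbifold chart and an ALE chart. On the neck, for some $\kappa>0$ and all $k\leq6$,
\begin{equation}\label{neck}
r^k|\partial^k(h_j-h_{\rm eucl})|\leq C\eta,\qquad\eta=r^\kappa+(t/r)^\kappa .
\end{equation}
We use the positive square root of $h_j$ to identify its $\Lambda^+$ with the Euclidean one. Its self-dual Weyl curvature then becomes a matrix-valued function $W_j$ on the neck. Set $v(r)=1+t^4r^{-6}$.

\begin{lem}\label{limit}
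Suppose that $r_j\to0$, $r_j/t_j\to\infty$, and $1/v(r_j)\to c$. Then a subsequence of $W_j(r_jx)/v(r_j)$ converges in $C^1_{loc}(\RR^4-\{0\})$ to
\begin{equation}\label{model}
cA+(1-c)|x|^{-6}OBO^{-1},\qquad\mbox{for some }A,B\in\mathcal{C}.
\end{equation}
\end{lem}
\begin{proof}
Let $\Lambda_j$ be the maximum of $|W_j|/v$ on the neck. Since $W_j$ is divergence-free for $h_j$, interior elliptic estimates and \eqref{neck} give
$$r^k|\partial^kW_j|\leq C\Lambda_jv\quad(k\leq2),\qquad|\delta_{\rm eucl}W_j|\leq C\Lambda_j\,\eta v/r$$
for $2t/\varepsilon_0\leq r\leq\varepsilon_0/2$. Let $A_j(r)$ and $B_j(r)$ be the two averages of $W_j$, and fix $\varepsilon<\varepsilon_0/2$. Note that $v$ is decreasing, $r^6v$ is increasing, and $\int_{t/\varepsilon}^\varepsilon\eta\,dr/r\leq C\varepsilon^\kappa$. So for $t/\varepsilon\leq r\leq\varepsilon$, integration of \eqref{means} gives
\begin{equation}\label{drift}
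|A_j(r)-A_j(\varepsilon)|+r^{-6}|B_j(r)-B_j(t/\varepsilon)|\leq C\Lambda_j\varepsilon^\kappa v(r).
\end{equation}
If we let $j\to\infty$ and then $\varepsilon\to0$, the distances from $A_j(\varepsilon)$ and $t^{-4}B_j(t/\varepsilon)$ to $\mathcal{C}$ tend to zero. For $A_j$, this is just the continuity of $W^+$ in the orbifold chart. For $B_j$, observe that any blow-down limit of the suitably normalized Eguchi-Hanson curvature is a Euclidean solution with values in $|x|^{-6}\mathcal{C}$. By Lemma \ref{flat}, it equals $|x|^{-6}OBO^{-1}$ for some $B\in\mathcal{C}$.

We claim that $\Lambda_j$ is bounded. If instead $\Lambda_j\to\infty$, then the convergence at the two ends shows that the maxima occur at radii $\rho_j$ with $\rho_j\to0$ and $\rho_j/t_j\to\infty$. A subsequence of $W_j(\rho_jx)/(\Lambda_jv(\rho_j))$ then converges to a non-zero Euclidean solution bounded by $1+|x|^{-6}$. By \eqref{drift}, both of its averages are $O(\varepsilon^\kappa)$ for every $\varepsilon$, and so vanish. This contradicts Lemma \ref{flat}.

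Hence $W_j(r_jx)/v(r_j)$ also subconverges to a Euclidean solution bounded by $C(1+|x|^{-6})$. By \eqref{drift}, its averages lie in $c\,\mathcal{C}$ and $(1-c)\mathcal{C}$, respectively. Lemma \ref{flat} now gives \eqref{model}.
\end{proof}

The matrix \eqref{model} equals $aP+bQ-\frac13(a+b)I$, where $a=c$, $b=(1-c)|x|^{-6}$, and $P$ and $Q$ are the orthogonal projections onto unit vectors $e$ and $O(x)e'$. The eigenvalues of $aP+bQ$ are
\begin{equation}\label{eigen}
0\qquad\mbox{and}\qquad\frac12\Big(a+b\pm\sqrt{(a-b)^2+4ab\langle e,O(x)e'\rangle^2}\Big).
\end{equation}
Thus \eqref{model} is nowhere zero. The middle eigenvalue in \eqref{eigen} is at most $\min(a,b)$, so \eqref{model} has positive determinant unless $\frac12\leq a/b\leq2$.

Any sequence of points of the $X_j$ has a subsequence that stays in a compact part of the regular set of $X_0$, or in a compact part of a bubble, or in a neck at radii to which Lemma \ref{limit} applies. In the first two cases, the limiting $W^+$ has positive determinant. In the third, $a/b=\lim r_j^6/t_j^4$ on $|x|=1$. For large $j$, it follows that $W^+$ is nowhere zero, and that $\det(W^+)>0$ outside the four shells
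$$\tfrac12t^{2/3}\leq r\leq2t^{2/3}.$$
The volume of these shells tends to zero.

To find $D$, apply Lemma \ref{limit} with $r_j=t^{2/3}$, so that $c=\frac12$. By \eqref{eigen}, the top eigenvalue of the limit is double exactly on
$$\{|x|=1,\ \langle e,O(x)e'\rangle=0\}.$$
This is the preimage of a great circle under the circle bundle $\mathbf{SO}(3)\to S^2$, and so is a torus. Again by \eqref{eigen}, $\alpha-\beta$ is comparable to the distance from this torus. The limit is therefore transverse to the codimension-two submanifold of matrices with $\alpha=\beta>0$. By $C^1$ convergence, $D$ meets each shell in a single embedded torus, of area $O(t^{4/3})$. Taking $j$ large proves Theorem \ref{gamma}.
\hfill$\Box$

\section{Related Results}\label{last}

The Riemannian Goldberg-Sachs theorem \cite{ag} implies that the fundamental $2$-form of a Hermitian Einstein surface is an eigenform of $W^+$. Locally, the converse is false, since any Einstein metric can be diagonalized on $M_0$. For compact manifolds with $\lambda>0$, however, it is true.

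\begin{cor}
Let $(M,h)$ be a compact oriented Einstein $4$-manifold with $\lambda>0$. Let $J$ be a continuous almost-complex structure compatible with $h$ and the orientation, and suppose that $h(J\cdot,\cdot)$ is an eigenform of $W^+$ at every point. Then $J$ is smooth and integrable, and $(M,J)$ is a del Pezzo surface.
\end{cor}
\begin{proof}
If $W^+\equiv0$, then $M$ is $S^4$ or $\overline{\CP}_2$, by Hitchin's theorem \cite[13.30]{bes}, and neither has an almost-complex structure compatible with its orientation. Theorem \ref{beta} therefore applies, and we are in case (i). So $J$ is the complex structure of a conformally related K\"ahler metric, and $(M,J)$ is del Pezzo by \cite[Proposition 1]{lebinv}.
\end{proof}

Theorem \ref{beta} also forces eigenvalues to collide on large sets.

\begin{cor}
Let $(M,h)$ be a compact oriented Einstein $4$-manifold with $W^+\not\equiv0$. If $\lambda\leq0$, then $\HH^2(\{\alpha=\beta>0\})>0$. If $\lambda\geq0$, then $\HH^2(\{\beta=\gamma<0\})>0$.
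\end{cor}
\begin{proof}
The first claim follows from Theorem \ref{alpha}, since condition (i) implies $\lambda>0$. If the second failed, the lowest eigenspace would be an eigenline field. We would then be in case (ii) of Theorem \ref{beta}, which is impossible when $s\geq0$.
\end{proof}

One case is not settled here. If $\lambda<0$ and $W^+\not\equiv0$, we have shown that any eigenline field must be the lowest one, but not that the metric must then be K\"ahler-Einstein up to a double cover. The identity \eqref{divy} does not decide this, because its two terms have opposite signs when $w_1=\gamma$. We do not know the answer even when $\det(W^+)<0$ everywhere.

\end{document}
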